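\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\codim}{codim}
\newcommand{\vp}{\ord_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\title[Prime-power divisors of transversal counts]{Prime-Power Divisors of the Number of Transversals in Groups of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a group of order $n$, and let $T(G)$ be the number of transversals of its Cayley table. Wanless observed that $2^{n-1}$ divides $T(G)$ for all $2$-groups of order at most $16$, and asked about larger orders. The best published exponents have the form $n/2+O(\log n)$. We prove that
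\[
        \vp T(G)\ge \frac{(1-o(1))\,n}{p-1}
\]
for every prime $p$ and all $p$-groups whose rank tends to infinity. For $p=2$ this gives the exponent $n-o(n)$ for almost all $2$-groups, and the exponent $n-O(n^{0.919})$ for elementary abelian $2$-groups. The displayed bound also holds for high direct powers of any fixed group of order divisible by $p$. For abelian $p$-groups of large rank it is asymptotically exact for the greatest common divisor of the numbers of even and odd transversals. We also extend the bound to transversals through prescribed cells, where the exponent in the error term is best possible. Divisibility by the full power $2^{n-1}$ remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Transversals of Latin squares go back to Euler's work on orthogonal squares. A \emph{partial transversal} is a set of cells of which no two share a row, a column, or a symbol, and a \emph{transversal} is a partial transversal that meets every row. In the Cayley table of a finite group $G$, transversals correspond to the permutations $\sigma$ of $G$ for which $g\mapsto g\sigma(g)$ is again a permutation. We write $T(G)$ for their number. Hall and Paige \cite{HallPaige} conjectured that $T(G)>0$ exactly when the Sylow $2$-subgroups of $G$ are trivial or noncyclic. This is now a theorem \cite{BrayEtAl,Evans,Wilcox}, and the asymptotic size of $T(G)$ was found by Eberhard, Manners and Mrazovi\'c \cite{EMM}.

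Much less is known about the prime factors of $T(G)$. Congruences to small moduli can be found in \cite{Balasubramanian,BestWanless,MMW}. In his survey \cite{Wanless}, Wanless pointed out that
\begin{equation}\label{eq:wanless}
        2^{n-1}\mid T(G)
\end{equation}
for every $2$-group $G$ of order $n\le16$, and asked whether this continues for larger $n$. Davis, Jedwab, Wanless and Wiebe \cite{DJWW} recently computed $T(C_2^5)$, which again satisfies \eqref{eq:wanless}. They also proved that $2^{|H|}|H|$ divides $T(C_2\times H)$ for every group $H$, and that $2^{n/2}\cdot\frac n2\,(\frac n2-1)$ divides $T(G)$ when $G$ is an elementary abelian $2$-group of order $n>2$ \cite[Corollaries~8.2 and~8.3]{DJWW}. These results supply about half of the exponent in \eqref{eq:wanless}.

In this paper we obtain the whole exponent, up to a lower-order term, for groups of large rank. The argument works at every prime. Fix a prime $p$, let $\vp$ be the $p$-adic valuation, with $\vp0=\infty$, and put
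\[
        \theta_p:=\min_{0<x\le1}\frac{1+x+\cdots+x^{p-1}}{p\,x^{(p-1)/3}},
        \qquad
        \kappa_p:=1+\log_p\theta_p .
\]
The function being minimized is at least $1/p$, and at $x=1$ it has value $1$ and positive derivative. Hence $1/p\le\theta_p<1$. For instance,
\[
        \theta_2=3\cdot2^{-5/3}=0.9449\ldots,
        \qquad
        \kappa_2=\log_23-\tfrac23=0.9182\ldots.
\]

Our basic estimate is the following.

\begin{theorem}[Normal elementary abelian subgroups]\label{thm:normal}
Let $G$ be a group of order $n$ with a normal subgroup isomorphic to $C_p^d$, where $d\ge1$. Then
\[
        \vp T(G)\ge\frac n{p-1}-3d\,\theta_p^{\,d}\,n .
\]
In particular, if $G$ is an elementary abelian $2$-group, then
\[
        \ord_2T(G)\ge n-3n^{\kappa_2}\log_2n .
\]
\end{theorem}

The \emph{rank} of a finite group is the least $k$ such that every subgroup can be generated by $k$ elements. For $p=2$ the next theorem is an asymptotic form of \eqref{eq:wanless}.

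\begin{theorem}[$p$-groups of large rank]\label{thm:rank}
Let $\varepsilon>0$. There is a constant $k=k(p,\varepsilon)$ such that every $p$-group $G$ of order $n$ and rank greater than $k$ satisfies
\begin{equation}\label{eq:rank}
        \vp T(G)\ge\frac{(1-\varepsilon)\,n}{p-1}.
\end{equation}
Moreover, the proportion of isomorphism classes of groups of order $n=p^a$ that satisfy \eqref{eq:rank} tends to $1$ as $a\to\infty$.
\end{theorem}

For direct powers no normal $p$-subgroup is needed.

\begin{theorem}[Direct powers]\label{thm:powers}
Let $H$ be a group whose order $h$ is divisible by $p$, let $m\ge1$, and put $n=h^m$. Then
\[
        \vp T(H^m)\ge\frac n{p-1}-3m\,e^{-m/(27h)}\,n .
\]
\end{theorem}

We next turn to the constant $1/(p-1)$. Call a transversal even or odd according to the parity of the permutation $\sigma$. Let $T^+(G)$ and $T^-(G)$ be the numbers of even and odd transversals.

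\begin{theorem}[Even and odd transversals]\label{thm:parity}
Let $G$ be an abelian $p$-group of order $n$ and rank $d\ge2$. Then
\[
        \frac n{p-1}-3d\,\theta_p^{\,d}\,n-1
        \;\le\;
        \vp\gcd\bigl(T^+(G),T^-(G)\bigr)
        \;\le\;
        \frac{n-1}{p-1}.
\]
Thus this valuation is asymptotic to $n/(p-1)$ as $d\to\infty$.
\end{theorem}

Finally, the divisibility survives when some of the cells are fixed in advance. In this form the error term is optimal up to a factor $n^{o(1)}$.

\begin{theorem}[Prescribed cells]\label{thm:cells}
Let $G$ be a group of order $n$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Suppose that $G$ has a normal subgroup isomorphic to $C_p^d$, where $d\ge1$. Let $P$ be a partial transversal with $n-b$ cells, and let $T(G;P)$ be the number of transversals containing $P$. Then
\[
        \vp T(G;P)\ge\frac b{p-1}-3d\,\theta_p^{\,d}\,n .
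\]
\item Let $G=C_p^d$, so that the error term in \textup{(a)} is $3d\,n^{\kappa_p}$. As $d\to\infty$, there are partial transversals $P$ with $b=n^{\kappa_p+o(1)}$ and $T(G;P)=1$.
\end{enumerate}
\end{theorem}

\medskip
\noindent\emph{Why symmetry is not enough.}
The usual source of divisors of such counts is a group action. The symmetries of the Cayley table, including those that interchange rows, columns and symbols, form a group of order $6n^2|\operatorname{Aut}G|\le6n^{2+\log_2n}$. The sizes of its orbits can therefore contribute only $O(\log^2n)$ to the exponent. The divisors found here come instead from the modular group algebra $\Fp[G]$.

\medskip
\noindent\emph{Method.}
In a ring whose variables have square zero, $T(G)$ is the top coefficient of the divided power $F^n/n!$, where $F=\sum x_gy_hz_{gh}$. Suppose that, modulo $p$, the form $F$ is a sum of $r$ forms, each with a linear factor. Then every term in the expansion of $F^n/n!$ is divisible by a product $p^{m_0}m_1!\cdots m_r!$ with $m_0+\cdots+m_r=n$. By Legendre's formula, its valuation falls short of $n/(p-1)$ by no more than a total of $r$ base-$p$ digit sums, divided by $p-1$. This loss is $o(n)$ as soon as $r=o(n)$.

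The least possible $r$ is the slice rank of $F$ modulo $p$. This notion was introduced by Tao \cite{Tao} after the work of Croot, Lev and Pach \cite{CLP} and of Ellenberg and Gijswijt \cite{EG} on progression-free sets, and $p\theta_p$ is the constant of \cite{EG}. The use of ideals of the group algebra to bound the slice rank is due to Petrov \cite{Petrov}, to Blasiak, Church, Cohn, Grochow and Umans \cite{BCCGU}, and, for direct powers, to Sawin \cite{Sawin}. We reproduce the short arguments that we need. What is new is the passage from slice rank to divisibility in Proposition~\ref{prop:digit-bound}. It has a precursor for matrices of rank one modulo $2$, namely the theorem that the permanent of an $n\times n$ sign matrix is divisible by $2^{n-\lfloor\log_2(n+1)\rfloor}$; see \cite{KrauterSeifter,SimionSchmidt}.

\begin{remark}[What remains open]\label{rem:open}
We neither prove nor disprove the exact divisibility \eqref{eq:wanless}. Our bounds improve on those of \cite{DJWW} only when the rank is large, so they do not account for the computed values of order at most $32$. They also do not give the exponent $n-o(n)$ for families of bounded rank, such as the dihedral $2$-groups.
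\end{remark}

Section~\ref{sec:divided} sets up the divided powers, and Section~\ref{sec:digit} proves the digit-sum bound for an arbitrary trilinear form. Section~\ref{sec:ideals} supplies the ideals to which this bound is applied. Theorems~\ref{thm:normal}--\ref{thm:powers} are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:signed} treats the signed count and Theorem~\ref{thm:parity}, and Section~\ref{sec:cells} contains the proof of Theorem~\ref{thm:cells}.

\section{Divided powers and structural lemmas}\label{sec:divided}
Fix $b\ge1$. By a \emph{form} we mean a trilinear form
\[
        f=\sum_{i,j,k=1}^bc_{ijk}\,x_iy_jz_k,
\]
with integer coefficients unless we say otherwise.

\begin{definition}\label{def:per}
The two permanents of $f$ are
\[
        \Per_+(f):=\sum_{\sigma,\tau}\prod_{i=1}^bc_{i\,\sigma(i)\,\tau(i)},
        \qquad
        \Per_-(f):=\sum_{\sigma,\tau}\sgn(\sigma)\prod_{i=1}^bc_{i\,\sigma(i)\,\tau(i)},
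\]
where $\sigma$ and $\tau$ run over the permutations of $\{1,\ldots,b\}$. A slice is a form $\ell q$, where $\ell$ is linear in one of the three sets of variables and $q$ is bilinear in the other two.
\end{definition}

We treat both permanents at once by using the two rings
\[
        R_+:=\Z[x,y,z]/(x_i^2,y_i^2,z_i^2:1\le i\le b),
        \qquad
        R_-:={\textstyle\bigwedge}_{\Z}(x,y)\otimes\Z[z]/(z_i^2:1\le i\le b).
\]
Here $\bigwedge_\Z(x,y)$ is the exterior algebra on the $2b$ variables $x_i,y_j$, and the variables $z_k$ are central. Let $R$ denote either ring. As an abelian group, $R$ is free on the squarefree monomials, so it embeds in $R\otimes\mathbb Q$. We regard a form as an element of $R$ by writing each monomial in the order $x_iy_jz_k$. These monomials are central, and hence all forms are central.

For $u\in R$ and $m\ge0$ put $u^{[m]}:=u^m/m!\in R\otimes\mathbb Q$. For commuting elements the multinomial theorem reads
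\begin{equation}\label{eq:multinomial}
        (u_0+\cdots+u_r)^{[m]}=\sum_{m_0+\cdots+m_r=m}u_0^{[m_0]}\cdots u_r^{[m_r]}.
\end{equation}

\begin{lemma}[Integrality]\label{lem:integral}
If $u=u_1+\cdots+u_t$, where the $u_i\in R$ commute and have square zero, then
\[
        u^{[m]}=\sum_{i_1<\cdots<i_m}u_{i_1}\cdots u_{i_m}\in R .
\]
In particular, $f^{[m]}\in R$ for every form $f$. Moreover, in $R_\pm$ one has
\begin{equation}\label{eq:top}
        f^{[b]}=\Per_\pm(f)\,\omega,
        \qquad
        \omega:=\prod_{i=1}^bx_iy_iz_i .
\end{equation}
\end{lemma}
\begin{proof}
The first formula is \eqref{eq:multinomial}, because $u_i^{[j]}=0$ for $j\ge2$. Apply it to the terms $c_{ijk}x_iy_jz_k$ of $f$. A product of $b$ such terms vanishes unless it contains every variable exactly once. The remaining products are
\[
        \prod_{i=1}^bc_{i\,\sigma(i)\,\tau(i)}\,x_iy_{\sigma(i)}z_{\tau(i)},
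\]
one for each pair of permutations $(\sigma,\tau)$. The monomial here equals $\omega$ in $R_+$ and $\sgn(\sigma)\omega$ in $R_-$.
\end{proof}

For a slice one gains a second factorial.

\begin{lemma}[Divided powers of a slice]\label{lem:slice}
If $f$ is a slice, then $f^{[m]}\in m!\,R$ for every $m\ge0$.
\end{lemma}
\begin{proof}
In $R$ we have $f=\pm\ell q$. Suppose first that $R=R_+$, or that $R=R_-$ and $\ell$ is linear in the variables $z_k$. Then each of $\ell$ and $q$ is a sum of central elements of square zero. By Lemma~\ref{lem:integral},
\[
        (\ell q)^{[m]}=m!\,\ell^{[m]}q^{[m]}\in m!\,R .
\]
In the remaining case $R=R_-$, and $\ell$ is linear in the $x_i$ or in the $y_j$. Then $\ell^2=0$ and $\ell q=-q\ell$, so $f^2=0$. Thus $f^{[m]}=0$ for $m\ge2$, while the assertion is trivial for $m\le1$.
\end{proof}

\section{A digit-sum lower bound}\label{sec:digit}
Let $S_p(m)$ be the sum of the base-$p$ digits of $m$. Legendre's formula states that
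\begin{equation}\label{eq:legendre}
        \vp(m!)=\frac{m-S_p(m)}{p-1}.
\end{equation}

\begin{lemma}[Total digit sum]\label{lem:digits}
Let $r\ge1$, and let $m_1,\ldots,m_r$ be nonnegative integers with sum at most $b$. Then
\[
        \frac1{p-1}\sum_{s=1}^rS_p(m_s)\le r\log_p\Bigl(1+\frac br\Bigr).
\]
\end{lemma}
\begin{proof}
Given $m\ge0$, write $S_p(m)=(p-1)k+a$ with $0\le a<p-1$. The least nonnegative integer with this digit sum has $k$ lowest digits equal to $p-1$ and next digit $a$, so it is $(a+1)p^k-1$. The concave function $\log_p(1+t)$ agrees with $t/(p-1)$ at $t=0$ and at $t=p-1$. Therefore
\[
        \log_p(1+m)\ge k+\log_p(1+a)\ge k+\frac a{p-1}=\frac{S_p(m)}{p-1}.
\]
Sum this inequality over $m=m_1,\ldots,m_r$ and apply Jensen's inequality.
\end{proof}

\begin{proposition}[Few slices force divisibility]\label{prop:digit-bound}
Let $f$ be a form whose reduction modulo $p$ is a sum of $r\ge1$ slices over $\Fp$. Then, for either sign,
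\[
        \vp\Per_\pm(f)\ge\frac b{p-1}-r\log_p\Bigl(1+\frac br\Bigr).
\]
\end{proposition}
\begin{proof}
Lift the two factors of each slice to $\Z$. This gives
\[
        f=pf_0+f_1+\cdots+f_r,
\]
where $f_0$ is a form and $f_1,\ldots,f_r$ are slices, all with integer coefficients. By \eqref{eq:multinomial} and \eqref{eq:top},
\begin{equation}\label{eq:expansion}
        \Per_\pm(f)\,\omega
        =\sum_{m_0+\cdots+m_r=b}p^{m_0}f_0^{[m_0]}f_1^{[m_1]}\cdots f_r^{[m_r]}
\end{equation}
in $R=R_\pm$. By Lemmas~\ref{lem:integral} and~\ref{lem:slice}, the term indexed by $(m_0,\ldots,m_r)$ lies in $p^{m_0}m_1!\cdots m_r!\,R$. By \eqref{eq:legendre} and Lemma~\ref{lem:digits},
\[
\begin{aligned}
        \vp\bigl(p^{m_0}m_1!\cdots m_r!\bigr)
        &=m_0+\frac{b-m_0}{p-1}-\frac1{p-1}\sum_{s=1}^rS_p(m_s)\\
        &\ge\frac b{p-1}-r\log_p\Bigl(1+\frac br\Bigr).
\end{aligned}
\]
Up to sign, $\omega$ belongs to the monomial basis of $R$. The proposition follows by comparing coefficients of $\omega$ in \eqref{eq:expansion}.
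\end{proof}

\section{Ideals in modular group algebras}\label{sec:ideals}
Let $G$ be a group of order $n$, and put $A=\Fp[G]$. For a subspace $I\subseteq A$, let $I^2$ be the span of all products of two elements of $I$.

Let $X,Y,Z\subseteq G$ be sets of the same size $b\ge1$. Write $T(X,Y,Z)$ for the number of bijections $\sigma:X\to Y$ such that $g\mapsto g\sigma(g)$ is a bijection from $X$ onto $Z$. After numbering the elements of the three sets, let $D(X,Y,Z)$ be the sum of the signs of these bijections $\sigma$. By Definition~\ref{def:per},
\begin{equation}\label{eq:TD}
        T(X,Y,Z)=\Per_+(F_{X,Y,Z}),
        \qquad
        D(X,Y,Z)=\Per_-(F_{X,Y,Z}),
\end{equation}
where
\[
        F_{X,Y,Z}:=\sum_{g\in X,\ h\in Y,\ gh\in Z}x_gy_hz_{gh}.
\]
When $X=Y=Z=G$ we use the same numbering three times. The two numbers in \eqref{eq:TD} are then $T(G)$ and
\[
        D(G):=T^+(G)-T^-(G).
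\]

\begin{proposition}[A large subspace with a small square]\label{prop:ideal}
Let $\rho>0$, and suppose that $A$ has a subspace $I$ with
\begin{equation}\label{eq:ideal}
        \codim I\le\rho n,
        \qquad
        \dim I^2\le\rho n .
\end{equation}
Then, for all $X,Y,Z\subseteq G$ of size $b\ge1$, both $T(X,Y,Z)$ and $D(X,Y,Z)$ have $p$-adic valuation at least
\[
        \frac b{p-1}-3\rho n\log_p\Bigl(1+\frac1{3\rho}\Bigr).
\]
\end{proposition}
\begin{proof}
Modulo $p$, the form $F=F_{G,G,G}$ is the trilinear map
\[
        A\times A\times A^*\longrightarrow\Fp,
        \qquad
        (u,v,\lambda)\longmapsto\lambda(uv).
\]
It vanishes on $I\times I\times(I^2)^\perp$. Choose linear coordinates on each of the three spaces so that these three subspaces are defined by the vanishing of some of the coordinates. The total number of these distinguished coordinates is
\[
        r=2\codim I+\dim I^2\le3\rho n .
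\]
In the new coordinates every monomial of $F$ contains a distinguished coordinate. Assign to each monomial one such coordinate, and collect the monomials accordingly. This writes $F$ modulo $p$ as a sum of $r$ slices, and $r\ge1$ because $F\not\equiv0$.

Now set to zero the original variables whose indices lie outside $X$, $Y$ and $Z$, respectively. Then $F$ becomes $F_{X,Y,Z}$, and slices remain slices. Apply Proposition~\ref{prop:digit-bound} and \eqref{eq:TD}. The stated bound follows because $b\le n$ and $t\log_p(1+n/t)$ is increasing for $t>0$.
\end{proof}

The next two lemmas produce such subspaces. They are the filtration arguments of \cite{BCCGU,Petrov,Sawin}, in the form needed here.

\begin{lemma}[Normal subgroups]\label{lem:normal}
If $G$ has a normal subgroup $N\cong C_p^d$ with $d\ge1$, then $A$ has an ideal satisfying \eqref{eq:ideal} with $\rho=\theta_p^{\,d}$.
\end{lemma}
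\begin{proof}
Let $g_1,\ldots,g_d$ generate $N$ and put $t_i=g_i-1$. Then
\[
        \Fp[N]=\Fp[t_1,\ldots,t_d]/(t_1^p,\ldots,t_d^p).
\]
Let $J=(t_1,\ldots,t_d)$ be the augmentation ideal. The power $J^j$ has as a basis the monomials $t^e$ with $e\in\{0,\ldots,p-1\}^d$ and $|e|:=\sum_ie_i\ge j$. Since $N$ is normal, $J^jA=AJ^j$. Since $A$ is free over $\Fp[N]$, we also have $\dim J^jA=[G:N]\dim J^j$.

Put $\Delta=(p-1)d$, and let $M$ be the number of vectors $e$ with $|e|\le\Delta/3$. For $0<x\le1$,
\[
        M\le\sum_ex^{|e|-\Delta/3}
        =\left(\frac{1+x+\cdots+x^{p-1}}{x^{(p-1)/3}}\right)^d .
\]
Hence $M\le(p\theta_p)^d$, and so $[G:N]M\le\theta_p^{\,d}n$.

Take $j=\lceil\Delta/3\rceil$ and $I=J^jA$, so that $I^2=J^{2j}A$. A vector with $|e|<j$ has $|e|<\Delta/3$, which gives $\codim I\le[G:N]M$. The involution $e_i\mapsto p-1-e_i$ sends the vectors with $|e|\ge2j$ to vectors with $|e|\le\Delta/3$, which gives $\dim I^2\le[G:N]M$.
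\end{proof}

\begin{lemma}[Direct powers]\label{lem:powers}
Let $G=H^m$, where $p$ divides $h=|H|$. Then $A$ has a subspace satisfying \eqref{eq:ideal} with $\rho=e^{-m/(27h)}$.
\end{lemma}
\begin{proof}
Let $s\in\Fp[H]$ be the sum of all elements of $H$. Then $gs=sg=s$ for $g\in H$, and $s^2=hs=0$. The element $s$ and the $h-1$ nonidentity elements of $H$ form a basis of $\Fp[H]$. Their tensor products form a basis of $A=\Fp[H]^{\otimes m}$. Define the weight of a basis tensor to be the number of its factors equal to $s$. For real $a$, let $I_a$ be the span of the basis tensors of weight at least $a$.

If two basis tensors have $s$ in a common position, their product is zero. Otherwise the product has $s$ in every position where one of them does. It follows that $I_a^2\subseteq I_{2a}$.

The weight $W$ of a uniformly random basis tensor is binomial with mean $\mu=m/h$. Take $I=I_{2\mu/3}$. Chernoff's inequalities give
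\[
        \frac{\codim I}n=\Pr\bigl(W<\tfrac23\mu\bigr)\le e^{-\mu/18},
        \qquad
        \frac{\dim I^2}n\le\Pr\bigl(W\ge\tfrac43\mu\bigr)\le e^{-\mu/27}.
\]
Both quantities are at most $\rho$.
\end{proof}

\section{Proof of \texorpdfstring{Theorems~\ref{thm:normal}--\ref{thm:powers}}{Theorems 1.1--1.3}}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By Lemma~\ref{lem:normal}, Proposition~\ref{prop:ideal} applies with $\rho=\theta_p^{\,d}$. Since $\theta_p\ge1/p$, we have
\[
        1+\frac1{3\rho}\le1+\frac{p^d}3\le p^d .
\]
Therefore, for all $X,Y,Z\subseteq G$ of size $b\ge1$,
\begin{equation}\label{eq:general}
        \min\bigl\{\vp T(X,Y,Z),\ \vp D(X,Y,Z)\bigr\}\ge\frac b{p-1}-3d\,\theta_p^{\,d}\,n .
\end{equation}
The first assertion is the case $X=Y=Z=G$. If $G=C_2^d$, then $d=\log_2n$ and $\theta_2^{\,d}n=n^{\kappa_2}$, which gives the second.
\end{proof}

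For Theorem~\ref{thm:rank} we use two classical facts about finite $p$-groups.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item There is a function $\phi$ such that, if every abelian normal subgroup of a finite $p$-group can be generated by $d$ elements, then the group has rank at most $\phi(d)$. This is due to Thompson for odd $p$, see \cite[Satz~III.12.3]{Huppert}; for $p=2$ see Mann \cite{Mann}.
\item There are at least $p^{2a^2(a-6)/27}$ isomorphism classes of groups of order $p^a$ \cite{Higman}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Choose $d\ge1$ with $3d\,\theta_p^{\,d}\le\varepsilon/(p-1)$, and so large that the same inequality holds for all larger values of $d$. Put $k=\phi(d)$. If $G$ has rank greater than $k$, then by (i) it has an abelian normal subgroup $B$ that needs $d'>d$ generators. The subgroup $\{g\in B:g^p=1\}$ is characteristic in $B$, hence normal in $G$, and it is isomorphic to $C_p^{d'}$. Theorem~\ref{thm:normal} now gives \eqref{eq:rank}.

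In particular, a $p$-group that violates \eqref{eq:rank} can be generated by $k$ elements. We recall the standard count of such groups; compare \cite{McIverNeumann}. Write $h^i(Q)=\dim H^i(Q,\Fp)$. If $Q$ is a $k$-generator $p$-group and $C$ is a central subgroup of order $p$, then the Lyndon--Hochschild--Serre spectral sequence gives
\[
        h^2(Q)\le h^2(Q/C)+h^1(Q/C)+1\le h^2(Q/C)+k+1 .
\]
Thus $h^2(Q)\le(k+1)j$ when $|Q|=p^j$. Every $k$-generator group of order $p^{j+1}$ is a central extension of such a group $Q$ by $C_p$, and these extensions are classified by $H^2(Q,\Fp)$. The number of $k$-generator groups of order $p^a$ is therefore at most
\[
        \prod_{j=0}^{a-1}p^{(k+1)j}\le p^{(k+1)a^2/2}.
\]
Since $k$ is fixed, the last assertion follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Apply Proposition~\ref{prop:ideal} with $X=Y=Z=H^m$ and with the value of $\rho$ from Lemma~\ref{lem:powers}. As $1/\rho\le2^m$, we have $1+1/(3\rho)\le2^m$. The logarithm in the proposition is thus at most $m$.
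\end{proof}

\section{The signed count and proof of \texorpdfstring{Theorem~\ref{thm:parity}}{Theorem 1.4}}\label{sec:signed}
The upper bound in Theorem~\ref{thm:parity} comes from the exact valuation of $D(G)$, which is a coefficient of the group determinant. The argument below isolates a single term of least valuation, as Thomas \cite{Thomas} did for circulant determinants of prime-power order. For elementary abelian $2$-groups the statement is Chabaud's theorem on the permanent of the Sylvester matrix \cite{Chabaud}. We include the proof for completeness.

\begin{proposition}[Exact valuation of the signed count]\label{prop:signed}
Let $G$ be an abelian group of order $n=p^a>1$ that is not a cyclic $2$-group. Then
\[
        \vp D(G)=\frac{n-1}{p-1}.
\]
\end{proposition}
\begin{proof}
Write $G$ additively, and let $\widehat G$ be its group of complex characters. The number $D(G)$ is the coefficient of $\prod_gz_g$ in
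\[
        \det(z_{g+h})_{g,h\in G}=\pm\prod_{\chi\in\widehat G}\ \sum_{g\in G}\chi(g)z_g .
\]
Hence $\pm D(G)$ is the sum of $\prod_g\chi_g(g)$ over all injective maps $g\mapsto\chi_g$ from $G$ to $\widehat G$. M\"obius inversion in the lattice of set partitions $\Pi$ of $G$ turns this into
\begin{equation}\label{eq:moebius}
        \pm D(G)=\sum_\Pi\ \prod_{B\in\Pi}\Bigl((-1)^{|B|-1}(|B|-1)!\sum_{\chi\in\widehat G}\chi\bigl(\textstyle\sum_{g\in B}g\bigr)\Bigr).
\end{equation}
The character sum equals $n$ if the elements of $B$ add up to zero, and it vanishes otherwise.

The elements of a finite abelian group add up to zero unless the group has exactly one involution, and that case is excluded by our hypothesis. So the partition with one block contributes $\pm n!$, whose valuation is $(n-1)/(p-1)$.

In any other partition, every block $B$ has $|B|-1<p^a-1$, and so $S_p(|B|-1)\le a(p-1)-1$. By \eqref{eq:legendre},
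\[
        \vp\bigl(n\,(|B|-1)!\bigr)=a+\frac{|B|-1-S_p(|B|-1)}{p-1}\ge\frac{|B|}{p-1}.
\]
Summing over the blocks, we see that each of the other terms of \eqref{eq:moebius} has valuation at least $n/(p-1)$. They cannot cancel the one-block term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
The group $G$ contains $C_p^d$, so \eqref{eq:general} applies to both $T(G)$ and $D(G)$. The lower bound follows from $2T^\pm(G)=T(G)\pm D(G)$. The greatest common divisor of $T^+(G)$ and $T^-(G)$ divides $D(G)$, and $G$ is not cyclic. The upper bound therefore follows from Proposition~\ref{prop:signed}.
\end{proof}

\section{Extension to prescribed cells}\label{sec:cells}
\begin{proof}[Proof of Theorem~\ref{thm:cells}\textup{(a)}]
The case $b=0$ is trivial. For $b\ge1$, let $X$, $Y$ and $Z$ be the sets of rows, columns and symbols not used by $P$. Then $T(G;P)=T(X,Y,Z)$, and \eqref{eq:general} applies.
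\end{proof}

For part (b) we write groups additively and use two results from the literature.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,start=3]
\item As $d\to\infty$, there are triples $(u_i,v_i,w_i)_{1\le i\le b}$ of elements of $C_p^d$, with $b=(p\theta_p)^{d+o(d)}$, such that $u_i+v_j=w_k$ if and only if $i=j=k$. This is the theorem of Kleinberg, Sawin and Speyer \cite{KSS}, whose proof uses a result of Norin \cite{Norin} and Pebody \cite{Pebody}.
\item There is an absolute constant $K$ with the following property. Let $G$ be an abelian group of sufficiently large order $n$. Let $X,Y,Z\subseteq G$ have the same size, at least $n-n/(\log n)^K$, and suppose that
\[
        \sum_{g\in X}g+\sum_{g\in Y}g=\sum_{g\in Z}g .
\]
Then $T(X,Y,Z)>0$. This is the main theorem of M\"uyesser and Pokrovskiy \cite{MP}, in the case where their three random sets are all of $G$.
\end{enumerate}

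\begin{proof}[Proof of Theorem~\ref{thm:cells}\textup{(b)}]
Take triples as in (iii), so that $b=n^{\kappa_p+o(1)}$. Their defining property forces the $u_i$ to be distinct, and likewise the $v_i$ and the $w_i$. Let $U,V,W$ be the three resulting sets of size $b$, and let $X,Y,Z$ be their complements in $G=C_p^d$.

For $d\ge2$ the elements of $G$ add up to zero. Since $u_i+v_i=w_i$ for every $i$, the sets $X,Y,Z$ satisfy the sum condition in (iv). They satisfy the size condition for large $d$, because $\kappa_p<1$. Hence there is a partial transversal $P$ with rows $X$, columns $Y$ and symbols $Z$.

A transversal containing $P$ must be completed by cells with row in $U$, column in $V$ and symbol in $W$. By (iii), the only such cells are the $b$ cells $(u_i,v_i)$, and these do complete $P$. Thus $T(G;P)=1$.
\end{proof}

\begin{remark}[Bounded rank]\label{rem:bounded}
The error term in Theorem~\ref{thm:cells}\textup{(a)} cannot in general be replaced by $o(n)$ when the rank stays bounded. Let $p$ be odd, and let $G=\prod_{i=1}^d\Z/m_i\Z$ be a $p$-group. The main diagonal is a transversal. Remove from it the cells $(g,g)$ with $g$ in the box
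\[
        B=\{g\in\Z^d:0\le g_i<m_i/2\text{ for all }i\},
        \qquad |B|\ge n/2^d .
\]
A completion is a permutation $\sigma$ of $B$ such that $g+\sigma(g)$ runs through $\{2g:g\in B\}$. The $i$th coordinates of all these vectors lie in $[0,m_i)$, so this holds in $\Z^d$ and not only in $G$. The parallelogram law gives
\[
        \sum_{g\in B}\|g-\sigma(g)\|^2=4\sum_{g\in B}\|g\|^2-\sum_{g\in B}\|g+\sigma(g)\|^2=0 .
\]
So the completion is unique, although a positive proportion of the cells is missing.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Balasubramanian}
K.~Balasubramanian, \emph{On transversals in Latin squares}, Linear Algebra Appl. \textbf{131} (1990), 125--129.

\bibitem{BestWanless}
D.~Best and I.~M. Wanless, \emph{Parity of transversals of Latin squares}, Algebr. Comb. \textbf{3} (2020), 539--557.

\bibitem{BCCGU}
J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow and C.~Umans, \emph{Which groups are amenable to proving exponent two for matrix multiplication?}, arXiv:1712.02302.

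\bibitem{BrayEtAl}
J.~N. Bray, Q.~Cai, P.~J. Cameron, P.~Spiga and H.~Zhang, \emph{The Hall--Paige conjecture, and synchronization for affine and diagonal groups}, J. Algebra \textbf{545} (2020), 27--42.

\bibitem{Chabaud}
U.~Chabaud, \emph{On the permanent of Sylvester--Hadamard matrices}, preprint, 2018.

\bibitem{CLP}
E.~Croot, V.~F. Lev and P.~P. Pach, \emph{Progression-free sets in $\Z_4^n$ are exponentially small}, Ann. of Math. (2) \textbf{185} (2017), 331--337.

\bibitem{DJWW}
J.~A. Davis, J.~Jedwab, I.~M. Wanless and A.~Wiebe, \emph{Counting transversals in Latin squares over groups of even order}, arXiv:2610.35611.

\bibitem{EMM}
S.~Eberhard, F.~Manners and R.~Mrazovi\'c, \emph{An asymptotic for the Hall--Paige conjecture}, Adv. Math. \textbf{404} (2022), 108423.

\bibitem{EG}
J.~S. Ellenberg and D.~Gijswijt, \emph{On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression}, Ann. of Math. (2) \textbf{185} (2017), 339--343.

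\bibitem{Evans}
A.~B. Evans, \emph{The admissibility of sporadic simple groups}, J. Algebra \textbf{321} (2009), 105--116.

\bibitem{HallPaige}
M.~Hall and L.~J. Paige, \emph{Complete mappings of finite groups}, Pacific J. Math. \textbf{5} (1955), 541--549.

\bibitem{Higman}
G.~Higman, \emph{Enumerating $p$-groups. I: Inequalities}, Proc. London Math. Soc. (3) \textbf{10} (1960), 24--30.

\bibitem{Huppert}
B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{KSS}
R.~Kleinberg, W.~Sawin and D.~E. Speyer, \emph{The growth rate of tri-colored sum-free sets}, Discrete Anal. (2018), Paper No.~12.

\bibitem{KrauterSeifter}
A.~R. Kr\"auter and N.~Seifter, \emph{On some questions concerning permanents of $(1,-1)$-matrices}, Israel J. Math. \textbf{45} (1983), 53--62.

\bibitem{Mann}
A.~Mann, \emph{Generators of $2$-groups}, Israel J. Math. \textbf{10} (1971), 158--159.

\bibitem{McIverNeumann}
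A.~McIver and P.~M. Neumann, \emph{Enumerating finite groups}, Quart. J. Math. Oxford Ser. (2) \textbf{38} (1987), 473--488.

\bibitem{MMW}
B.~D. McKay, J.~C. McLeod and I.~M. Wanless, \emph{The number of transversals in a Latin square}, Des. Codes Cryptogr. \textbf{40} (2006), 269--284.

\bibitem{MP}
A.~M\"uyesser and A.~Pokrovskiy, \emph{A random Hall--Paige conjecture}, Invent. Math. \textbf{240} (2025), 779--867.

\bibitem{Norin}
S.~Norin, \emph{A distribution on triples with maximum entropy marginal}, Forum Math. Sigma \textbf{7} (2019), e46.

\bibitem{Pebody}
L.~Pebody, \emph{Proof of a conjecture of Kleinberg--Sawin--Speyer}, Discrete Anal. (2018), Paper No.~13.

\bibitem{Petrov}
F.~Petrov, \emph{Combinatorial results implied by many zero divisors in a group ring}, arXiv:1606.03256.

\bibitem{Sawin}
W.~Sawin, \emph{Bounds for matchings in nonabelian groups}, Electron. J. Combin. \textbf{25} (2018), Paper No.~4.23.

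\bibitem{SimionSchmidt}
R.~Simion and F.~W. Schmidt, \emph{On $(+1,-1)$-matrices with vanishing permanent}, Discrete Math. \textbf{46} (1983), 107--108.

\bibitem{Tao}
T.~Tao, \emph{A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}, blog post, 2016.

\bibitem{Thomas}
H.~Thomas, \emph{The number of terms in the permanent and the determinant of a generic circulant matrix}, J. Algebraic Combin. \textbf{20} (2004), 55--60.

\bibitem{Wanless}
I.~M. Wanless, \emph{Transversals in Latin squares: a survey}, Surveys in Combinatorics 2011, London Math. Soc. Lecture Note Ser., vol.~392, Cambridge Univ. Press, 2011, pp.~403--437.

\bibitem{Wilcox}
S.~Wilcox, \emph{Reduction of the Hall--Paige conjecture to sporadic simple groups}, J. Algebra \textbf{321} (2009), 1407--1428.

\end{thebibliography}

\end{document}
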